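\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Repeated differentiation of smooth periodic functions]{Repeated differentiation of smooth periodic functions and the free unitary Poisson process}
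\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko proved that, under repeated differentiation, the zeroes of real-rooted trigonometric polynomials follow the free unitary Poisson process $(\Pi_t)$. We replace his hypothesis by a necessary and sufficient one. Let $f_n$ be arbitrary smooth periodic functions with $n$ zeroes per period, asymptotically distributed according to $\nu$. The zeroes of $f_n^{([tn])}$, each given mass $1/n$, converge to $\nu\boxtimes\Pi_t$ for all $t$ if and only if their number is $n+o(n)$ for all $t$. We also determine what remains true when the number of zeroes is known only up to a finite order. If $f$ and $f^{(K)}$ both have $n$ zeroes, and $P$ is the trigonometric polynomial of degree $n/2$ with the same zeroes as $f$, then for $k\le K$ the numbers of zeroes of $f^{(k)}$ and $P^{(k)}$ in any arc differ by at most
$$
C\bigl(1+n\,e^{-2(K-k)/n}\bigr),
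$$
with an absolute constant $C$. The exponential term is optimal.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Introduction}
Let $\T=\R/2\pi\Z$, identified with the unit circle by $x\mapsto e^{ix}$. For a real-valued $f\in C^\infty(\T)$ let $Z[f]$ be the measure on $\T$ that counts the zeroes of $f$ with multiplicities, and let $N(f)\in\{0,2,4,\ldots,\infty\}$ be its total mass. Rolle's theorem gives
$$
N(f)\le N(f')\le N(f'')\le\ldots .
$$
Throughout the paper $n=2d$ is a positive even integer. If $f$ has $n$ zeroes $x_1,\ldots,x_n\in[-\pi,\pi)$, we put
$$
P_f(x):=\prod_{j=1}^{n}2\sin\frac{x-x_j}{2}.
$$
This is a real-rooted trigonometric polynomial of degree $d$ whose extreme Fourier coefficients have modulus $1$. The quotient $f/P_f$ is smooth and has no zeroes.

Write $\boxtimes$ for the free multiplicative convolution of probability measures on the circle, and $\Pi_t$ for the free unitary Poisson distribution, whose $S$-transform is $\exp\{t/(z+\frac12)\}$; see \cite{BV} and \cite[Section~1.3]{K}. Our starting point is the following result.

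\begin{theoremA}[Kabluchko {\cite[Theorem~1.2]{K}}]
Let $P_n$ be real-rooted trigonometric polynomials of degree $n/2$ such that $\frac1nZ[P_n]\to\nu$ weakly. If $k/n\to t\in[0,\infty)$, then $\frac1nZ[P_n^{(k)}]\to\nu\boxtimes\Pi_t$ weakly.
\end{theoremA}

Here and below $n$ may tend to infinity along any sequence of even integers, since polynomials of the missing degrees can be inserted. We ask for which smooth functions the same limit theorem holds. Earlier work related to this question falls into three groups.

\medskip\noindent
\textit{Partial differential equations.}
Steinerberger \cite{St} proposed a non-local transport equation for the density of the zeroes. Kiselev and Tan \cite{KT} derived its periodic form, with error bounds valid for all times, for trigonometric polynomials whose zeroes closely follow a regular positive density. Bertucci and Pesce \cite{BeP} obtained the limit as a viscosity solution, using a comparison principle for the map that sends the zeroes of a polynomial to those of its derivative.

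\medskip\noindent
\textit{Free probability and saddle points.}
Theorem~A was proved by combining the finite free convolutions of \cite{MSS,AGP} with a saddle point analysis. A combinatorial approach is given in \cite{AFU}, and analogues for algebraic polynomials in \cite{HK,AGP,JKM}. Derivatives of certain entire functions are treated in \cite{COR}. Campbell and Jalowy \cite{CJ} study general operators of P\'olya--Schur type and allow zeroes slightly off the real axis. In these works the functions are analytic and are essentially determined by their complex zeroes.

\medskip\noindent
\textit{Zeroes of derivatives of smooth functions.}
For a smooth function, the zeroes of $f$ do not determine those of $f'$. Nevertheless, an upper bound on the number of zeroes of a high derivative imposes restrictions. By a theorem of P\'olya and Wiener \cite{PW}, a periodic function with $\sup_kN(f^{(k)})<\infty$ is a trigonometric polynomial. B.~and M.~Shapiro \cite{SS} asked, for functions on an interval, what can be said about the positions of the zeroes of $f,f',\ldots,f^{(K)}$ when there are only as many as Rolle's theorem requires. They answered this for $K=3$. For some classes of splines, interlacing of zeroes is inherited by the derivatives \cite{Bo,Fo}.

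\subsection{Main result}
Since $\nu\boxtimes\Pi_t$ is a probability measure, the conclusion of Theorem~A can hold only if differentiation creates $o(n)$ new zeroes. It turns out that nothing else is required.

\begin{theorem}\label{thm:main}
Let $f_n\in C^\infty(\T)$ be real-valued functions such that $N(f_n)=n$ and $\frac1nZ[f_n]\to\nu$ weakly as $n\to\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $t>0$ we have $N(f_n^{([tn])})=n+o(n)$.
\item[(b)] For every $t\ge0$ and every sequence $k=k(n)$ with $k/n\to t$,
$$
\frac1nZ[f_n^{(k)}]\longrightarrow\nu\boxtimes\Pi_t\qquad\text{weakly on }\T .
$$
\end{itemize}
\end{theorem}

\begin{example}
Condition (a) holds for real trigonometric polynomials with $n$ real and $o(n)$ non-real zeroes per period, wherever the latter are located. It also holds for functions that are nowhere analytic. Indeed, take any $n$ distinct points, any smooth $W>0$ and any $K\geq 1$. As we shall see in the proof of Lemma~\ref{lem:partner}, there is a function $f$ with exactly these zeroes for which $f^{(K)}/W$ is a trigonometric polynomial of degree $d$. Such functions satisfy (a) whenever $K/n\to\infty$, however $W$ depends on $n$.
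\end{example}

\subsection{Conservation of zeroes up to a finite order}
Condition (a) involves all $t$, even if one wants the conclusion for a single $t$. To measure the influence of the higher derivatives, we consider for $K\ge1$ the class
$$
\cF_{n,K}:=\{f\in C^\infty(\T)\text{ real-valued}:\ N(f)=N(f^{(K)})=n\}
$$
and the discrepancies
$$
\Delta_k(f,g):=\sup_{I\text{ an arc}}\bigl|Z[f^{(k)}](I)-Z[g^{(k)}](I)\bigr|.
$$
The next theorem is not asymptotic, and it is uniform in the configuration of the zeroes.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that for all $f\in\cF_{n,K}$ and $0\le k\le K$,
\begin{equation}\label{eq:upper}
\Delta_k(f,P_f)\le C\bigl(1+n\,e^{-2(K-k)/n}\bigr).
\end{equation}
Conversely, for all $n$ and $K$ there is $f\in\cF_{n,K}$ such that, for all $0\le k\le K$,
\begin{equation}\label{eq:lower}
\Delta_k(f,P_f)\ge\frac{1-e^{-4k/n}}{4\pi}\,n\,e^{-2(K-k)/n}-2 .
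\end{equation}
\end{theorem}

Thus the error is a bounded number of zeroes once $K-k\ge\frac12n\log n$, and the factor $\frac12$ cannot be lowered. Suppose next that $f_n\in\cF_{n,[Tn]}$ and $\frac1nZ[f_n]\to\nu$. By \eqref{eq:upper} and Theorem~A, for $t\le T$ every weak limit point $\sigma$ of $\frac1nZ[f_n^{([tn])}]$ satisfies
$$
\sup_I|\sigma(I)-(\nu\boxtimes\Pi_t)(I)|\le Ce^{-2(T-t)}.
$$
On a finite time interval, differentiation can even run the free Poisson process backwards.

\begin{proposition}\label{prop:back}
For every $T>0$ and every probability measure $\sigma$ on $\T$ there are $f_n\in\cF_{n,[Tn]}$ such that $\frac1nZ[f_n^{([tn])}]\to\sigma\boxtimes\Pi_{T-t}$ for all $t\in[0,T]$.
\end{proposition}

If $\sigma$ is the unit mass at $x=0$, then $\nu=\Pi_T$ and the limit at time $t$ is $\Pi_{T-t}$ instead of $\Pi_{T+t}$. So Theorem~\ref{thm:main} becomes false if $t$ is restricted to a bounded interval in both (a) and (b). What does hold on a bounded interval is that the zeroes at the two ends control all zeroes in between.

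\begin{theorem}\label{thm:two}
If $f,g\in\cF_{n,K}$ have simple zeroes, then
$$
\Delta_k(f,g)\le\Delta_0(f,g)+\Delta_K(f,g)+3,\qquad 0\le k\le K.
$$
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} allows new zeroes, while Theorem~\ref{thm:sharp} does not. We do not know whether \eqref{eq:upper} holds for all smooth $f$ with $N(f)=n$ after $C(N(f^{(K)})-n)$ is added to its right-hand side.
\end{remark}

The proofs are organized as follows. In Section~\ref{sec:main} we deduce from (a) that $f_n$ is extremely close to $P_{f_n}$ times a trigonometric polynomial of degree $o(n)$, and we show that this factor does not affect the limit. Theorem~A is then used to identify the limit. In Section~\ref{sec:max} we attach to $f\in\cF_{n,K}$ a planar map whose Jacobian has constant sign. This gives a maximum principle for the counting functions of the zeroes, and Theorem~\ref{thm:two}. In Section~\ref{sec:decay} we show that the difference of the counting functions of $f^{(k)}$ and $P_f^{(k)}$ is approximately harmonic in $(x,2k/n)$, which leads to \eqref{eq:upper}. Section~\ref{sec:examples} contains the proofs of \eqref{eq:lower} and Proposition~\ref{prop:back}.

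\section{Proof of Theorem~\ref{thm:main}: Reduction to real-rooted polynomials}\label{sec:main}

The implication (b)$\Rightarrow$(a) follows by taking total masses. We prove the converse.

\subsection{Decay of Fourier coefficients}
Write $\|f\|:=\sum_j|\hat f(j)|$ for the sum of the moduli of the Fourier coefficients. This norm is submultiplicative.

\begin{lemma}\label{lem:division}
Let $Q(x)=\prod_{l=1}^{2D}2\sin\frac{x-y_l}2$ with real $y_l$, and let $|j|>D\geq1$. Then $e^{ijx}=QS_j+R_j$ with trigonometric polynomials $S_j,R_j$ such that
$$
\deg R_j\le D,\qquad\|S_j\|\le(e|j|/D)^{2D},\qquad\|R_j\|\le(2e|j|/D)^{2D}.
$$
\end{lemma}

\begin{proof}
By conjugation we may take $j>D$. With $z=e^{ix}$ we have $Q=\gamma z^{-D}q(z)$, where $|\gamma|=1$ and $q(z)=\prod_l(z-e^{iy_l})$. Write $z^{j+D}=qs+r$ with $\deg r<2D$. The quotient $s$ is the polynomial part of $z^{j-D}\prod_l(1-e^{iy_l}/z)^{-1}$, so
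$$
\|s\|\le\sum_{m=0}^{j-D}\binom{2D+m-1}{m}=\binom{D+j}{2D}\le(ej/D)^{2D}.
$$
Since $-r$ is $qs$ without its leading term, $\|r\|\le4^D\|s\|$. Now divide by $z^D$.
\end{proof}

The next estimate is in the spirit of \cite{PW} and \cite{GR}. It uses the classical device of multiplying a function by a polynomial with the same sign changes.

\begin{lemma}\label{lem:fourier}
If $\sup|f|\le1$, $K\ge1$ and $N(f^{(K)})=2D<\infty$, then
$$
|\hat f(j)|\le2(2e)^{2D}(D/|j|)^{K-2D},\qquad|j|>D.
$$
\end{lemma}

\begin{proof}
Put $g=f^{(K)}$ and $Q=P_g$. We have $|\hat g(l)|\le D^K$ for $|l|\le D$. As $gQ$ does not change sign, $\frac1{2\pi}\int|gQ|=|\frac1{2\pi}\int gQ|\le4^DD^K$. Integrating $g$ against $e^{-ijx}=QS_{-j}+R_{-j}$ gives
$$
|j|^K|\hat f(j)|\le4^DD^K\|S_{-j}\|+D^K\|R_{-j}\|\le2(2e|j|/D)^{2D}D^K.\qedhere
$$
\end{proof}

Call a sequence \emph{negligible} if it is $O(e^{-Mn})$ for every $M$. We mostly omit the index $n$.

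\begin{lemma}\label{lem:reduction}
Assume \textup{(a)}, let $k=O(n)$, and put $P=P_f$, $Q=P_{f^{(k)}}$. For large $n$ there are trigonometric polynomials $A,B$ of degree at most $r=o(n)$ such that $\|A\|=1$ and
\begin{equation}\label{eq:negl}
\|d^{-k}(PA)^{(k)}-QB\|\quad\text{is negligible}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize $f$ by $\sup|f|=1$. By (a) and a diagonal argument there is $K=K(n)$ with $K/n\to\infty$ and $2D:=N(f^{(K)})\sim n$. Let $m=\lceil(1+\sqrt{n/K})D\rceil$, so that $r:=m-d=o(n)$. For each fixed $M\geq1$, Lemma~\ref{lem:fourier} yields
\begin{equation}\label{eq:tail}
\sum_{|j|>m}|\hat f(j)|\,(M|j|/d)^{Mn}\le e^{O(n)}(D/m)^{K-2D-Mn}\le e^{O(n)-(1+o(1))\sqrt{nK}},
\end{equation}
which is negligible.

For $l\in\{0,k\}$ let $Q_l=P_{f^{(l)}}$. Its degree lies between $d$ and $D$. Apply Lemma~\ref{lem:division} to $Q_l$ and define
$$
F_l:=\sum_{|j|\le m}\Bigl(\frac{ij}d\Bigr)^l\hat f(j)e^{ijx}+\sum_{|j|>m}\Bigl(\frac{ij}d\Bigr)^l\hat f(j)R_j
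=d^{-l}f^{(l)}-Q_l\sum_{|j|>m}\Bigl(\frac{ij}d\Bigr)^l\hat f(j)S_j .
$$
By \eqref{eq:tail}, both series over $|j|>m$ converge in norm and have negligible norms. The first expression shows that $F_l$ is a trigonometric polynomial of degree at most $m$, that $\sup|F_0|\to1$, and that $\|d^{-k}F_0^{(k)}-F_k\|$ is negligible; for the last claim note that $(m/d)^k=e^{o(n)}$. The second expression shows that $F_l/Q_l$ is bounded. Hence $F_0=PA$ and $F_k=QB$ with trigonometric polynomials $A,B$ of degree at most $r$. Since $|P|\le2^n$, we have $\|A\|\ge2^{-n-1}$ for large $n$. So \eqref{eq:negl} survives the division of $A$ and $B$ by $\|A\|$.
\end{proof}

\subsection{Comparison of logarithmic potentials}
For $y>0$ let $\ell_y=\{x-iy:x\in\T\}$. The potential of a probability measure $\sigma$ at $w\in\ell_y$ is
$$
U^\sigma(w):=\int\log\Bigl|2\sin\frac{w-x}2\Bigr|\,\sigma(dx)=\frac y2-\Re\sum_{l\ge1}\frac{e^{-ilw}}l\int e^{ilx}\sigma(dx).
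$$
Its mean over $\ell_y$ is $y/2$, and its values on $\ell_y$ determine $\sigma$.

Let $A\not\equiv0$ be a trigonometric polynomial of degree at most $r$. On $\ell_y$ the function $\log(|A|/\|A\|)$ is at most $ry$. Its mean is at least $-ry-r\log4$, because the norm of an algebraic polynomial of degree at most $2r$ does not exceed $4^r$ times its Mahler measure. Therefore, for fixed $y$,
\begin{equation}\label{eq:small}
\frac1n\log\frac{|A|}{\|A\|}\to0\quad\text{in }L^1(\ell_y)\qquad\text{if }r=o(n).
\end{equation}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
Let $k/n\to t$ and $\nu_t=\nu\boxtimes\Pi_t$. After passing to a subsequence, $\frac1nZ[f^{(k)}]$ converges to a measure $\sigma$, which has mass $1$ by (a). We must show that $\sigma=\nu_t$. Take $P,Q,A,B$ from Lemma~\ref{lem:reduction}. The polynomial in \eqref{eq:negl} has degree $O(n)$, so it is negligible on each fixed line $\ell_y$.

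\medskip\noindent
\textit{Upper bound.}
A real-rooted trigonometric polynomial $p$ of degree $d$ with zeroes $x_j$ satisfies
$$
\Im\frac{p'(w)}{p(w)}=\frac12\sum_{j=1}^{2d}\Im\cot\frac{w-x_j}2\ge d\tanh\frac12>\frac d3,\qquad w\in\ell_1 .
$$
Thus $|P^{(k-l)}|\le(3/d)^l|P^{(k)}|$ on $\ell_1$. Also $|A^{(l)}|\le r^le^r$ there, and Leibniz's rule gives
$$
|(PA)^{(k)}|\le e^r(1+3r/d)^k|P^{(k)}|=e^{o(n)}|P^{(k)}|\qquad\text{on }\ell_1 .
$$
The extreme coefficients of $d^{-k}P^{(k)}$ have modulus $1$. Hence Theorem~A implies that $\frac1n\log|d^{-k}P^{(k)}|\to U^{\nu_t}$ uniformly on $\ell_1$. Similarly $\frac1n\log|Q|\to U^\sigma$. By \eqref{eq:negl},
\begin{equation}\label{eq:Bupper}
\frac1n\log|B|\le U^{\nu_t}-U^\sigma+o(1)\qquad\text{uniformly on }\ell_1 .
\end{equation}

\noindent
\textit{Lower bound.}
Fix $y>2$. By \eqref{eq:small}, the mean of $\log|PA|$ over $\ell_y$ is $dy+o(n)$. So some Fourier coefficient $a_j$ of $PA$ satisfies $|a_j|e^{jy}\ge e^{dy-o(n)}$. Since $|a_j|\le4^d$, this forces $j/d\ge1-(\log4)/y-o(1)$. Looking at the $j$-th coefficient in \eqref{eq:negl}, we find
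$$
\max_{\ell_y}|QB|\ge\Bigl(1-\frac{\log4}y\Bigr)^ke^{dy-o(n)}.
$$
On the other hand, $|QB|\le e^{dy+o(n)}(1+e^{-y})^n\|B\|$ on $\ell_y$. Letting first $n\to\infty$ and then $y\to\infty$, we obtain $\liminf\frac1n\log\|B\|\ge0$.

Together with \eqref{eq:Bupper} and with \eqref{eq:small} for $B$, this shows that $U^{\nu_t}\ge U^\sigma$ on $\ell_1$. The two potentials have the same mean, so they coincide and $\sigma=\nu_t$.
\end{proof}

\section{A maximum principle for the zeroes of successive derivatives}\label{sec:max}

\subsection{Height functions and comparison functions}
Let $f\in\cF_{n,K}$ have simple zeroes and write $f_k=f^{(k)}$. By Rolle's theorem and induction, for $k<K$ the function $f_{k+1}$ has one simple zero in each gap between the zeroes of $f_k$, and no other zeroes. Consequently there are right-continuous step functions $h_0,\ldots,h_K:\R\to\Z$ such that $h_k$ jumps exactly at the zeroes of $f_k$, each time by $+1$, and
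$$
(-1)^{h_k}f_k\ge0,\qquad h_{k+1}-h_k\in\{0,1\}.
$$
We call $(h_k)=(h_k^f)$ the \emph{height function} of $f$. On any range of consecutive levels $k$ it is unique up to adding the same even integer to all $h_k$. Writing $\osc=\sup-\inf$, we have $\Delta_k(f,g)=\osc(h^f_k-h^g_k)$.

A \emph{comparison function} on the levels $k_1\le k\le k_2$ is a family of smooth maps $G_k:\T\to\C\setminus\{0\}$ of winding number $d$ such that
$$
G_{k+1}=G_k',\qquad\Im z_k>0,\quad\text{where }z_k:=G_k'/G_k .
$$
For $k=k_2$ the first relation is the definition of $G_{k_2+1}$. We choose continuous arguments $\phi_k:\R\to\R$ of $G_k$, called the \emph{phases}, so that $0<\phi_{k+1}-\phi_k<\pi$. Since $\phi_k'=\Im z_k>0$, the functions $\lfloor\phi_k/\pi\rfloor$ form a height function for the family $\Im G_k$.

\begin{lemma}\label{lem:partner}
If $g\in\cF_{n,K}$ has simple zeroes, then $g=\Im G_0$ for a comparison function on the levels $0\le k\le K$.
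\end{lemma}

\begin{proof}
Let $W=|g^{(K)}/P_{g^{(K)}}|$, a smooth positive function. Let $\mathcal V$ be the space of real $v\in C^\infty(\T)$ for which $v^{(K)}/W$ is a trigonometric polynomial $S$ of degree at most $d$. The only constraint on $S$ is $\int WS=0$, and $S$ determines $v$ up to a constant. So $\dim\mathcal V=n+1$. Every non-constant $v\in\mathcal V$ satisfies $N(v)\le N(v^{(K)})\le n$. Hence the values of $v\in\mathcal V$ at any $n+1$ distinct points can be prescribed. These facts hold for every smooth $W>0$.

We have $g\in\mathcal V$. Choose $v\in\mathcal V$ with $v=g'$ at the zeroes of $g$, and put $G_k=(v+ig)^{(k)}$. As $v$ alternates in sign at these points, every non-trivial real combination of $v$ and $g$ has at least $n$ distinct zeroes. It therefore lies in $\cF_{n,K}$, and its derivatives up to order $K$ have only simple zeroes. This means that $G_k(x)$ and $G_{k+1}(x)$ are linearly independent over $\R$ for all $x$ and $k\le K$. Thus $G_k\neq0$, each $\Im z_k$ has a constant sign, and all $G_k$ have the same winding number. At a zero of $g$ we have $\Im z_0=1$. So the argument of $G_0$ increases, and the winding number is $N(g)/2=d$. It follows that all $\Im z_k$ are positive.
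\end{proof}

\subsection{The range property}
We say that a continuous real function $\theta$ on a cylinder $\T\times[a,b]$ has the \emph{range property} if
$$
\theta(\Omega)\subseteq\theta(\partial\Omega)\qquad\text{for every open }\Omega\subseteq\T\times(a,b).
$$
This implies the maximum and minimum principles. It is stronger than both together, since it fails for $\theta(x,s)=s$.

\begin{proposition}\label{prop:range}
Let $f\in\cF_{n,K}$ have simple zeroes and height function $(h_k)$. Let $(G_k)$ be a comparison function on the levels $k_1\le k\le k_2$, where $0\le k_1<k_2\le K$. Then there is a function $\theta$ on $\T\times[k_1,k_2]$ with the range property such that, for integer $k$,
\begin{equation}\label{eq:theta}
0\le\theta(x,k)-\bigl(\pi h_k(x)-\phi_k(x)\bigr)<\pi,
\end{equation}
and $\theta$ varies by less than $\pi$ on each segment $\{x\}\times[k,k+1]$.
\end{proposition}

The substitution \eqref{eq:c} below is of Pr\"ufer type. It is modelled on the way real solutions of the Kasteleyn equations are turned into t-holomorphic functions in \cite{CLR}.

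\begin{proof}
\textit{Construction.}
Since $\Im z_k>0$, the equations
\begin{equation}\label{eq:c}
f_k=\Im(c_kG_k),\qquad f_{k+1}=\Im(c_kG_{k+1})
\end{equation}
define a smooth function $c_k:\T\to\C$ for $k_1\le k\le k_2$. It does not vanish, because the zeroes of $f_k$ are simple. Let $\alpha_k$ be a continuous argument of $c_kG_k$ on $\R$. It belongs to $\pi\Z$ exactly at the zeroes of $f_k$. At such a point $c_kG_k$ is real and
$$
c_kG_k\,\alpha_k'=f_k'=c_kG_k\,\Im z_k,
$$
so $\alpha_k'>0$. We can therefore normalize $\alpha_k$ so that $\lfloor\alpha_k/\pi\rfloor=h_k$. Then $\theta_k:=\alpha_k-\phi_k$ is a $2\pi$-periodic argument of $c_k$, and it satisfies \eqref{eq:theta}.

The number $\beta=\theta_k+\phi_{k+1}$ is an argument of $c_kG_{k+1}$ and lies in $(\pi h_k,\pi(h_k+2))$. If $f_{k+1}(x)\ne0$, then by \eqref{eq:c} the integer $\lfloor\beta/\pi\rfloor$ has the parity of $h_{k+1}$, and hence equals it. If $f_{k+1}(x)=0$, then $\beta=\pi(h_k+1)=\pi h_{k+1}=\alpha_{k+1}$. In both cases $|\theta_{k+1}-\theta_k|=|\alpha_{k+1}-\beta|<\pi$. Thus the interpolation
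$$
c(x,k+\sigma):=(1-\sigma)c_k(x)+\sigma c_{k+1}(x),\qquad0\le\sigma\le1,
$$
does not vanish. It can be written as $c=e^{U+i\theta}$, where $U$ and $\theta$ are Lipschitz on $\T\times[k_1,k_2]$, $\theta(x,k)=\theta_k(x)$, and $\theta(x,k+\sigma)$ lies between $\theta_k(x)$ and $\theta_{k+1}(x)$.

\medskip\noindent
\textit{The Jacobian.}
Differentiating the first equation in \eqref{eq:c} and using the second shows that $\lambda_k:=c_k'G_k$ is real. The two expressions for $f_{k+1}$ show that $\mu_k:=(c_{k+1}-c_k)G_{k+1}$ is real. Differentiating the second equation and comparing with $f_{k+2}=\Im(c_{k+1}G_{k+2})$ gives
$$
\lambda_k\Im z_k=\mu_k\Im z_{k+1}.
$$
At $s=k+\sigma$ the partial derivatives of $c$ are
$$
c_x=\frac{(1-\sigma)\lambda_kz_k+\sigma\lambda_{k+1}}{G_{k+1}},\qquad c_s=\frac{\mu_k}{G_{k+1}}.
$$
Hence $\Im(c_x\overline{c_s})=(1-\sigma)|c_s|^2\Im z_{k+1}$. After division by $|c|^2$ this reads
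\begin{equation}\label{eq:jac}
\theta_xU_s-U_x\theta_s=(1-\sigma)(U_s^2+\theta_s^2)\,\Im z_{k+1}\ge0 .
\end{equation}

\noindent
\textit{Conclusion.}
Given $\Omega$, let $\chi\ge0$ be a smooth function on $\R$ that vanishes near the compact set $\theta(\partial\Omega)$. Then $X=\chi(\theta)\mathbf 1_\Omega$ is Lipschitz and compactly supported in $\Omega$. Since $dX\wedge d\theta=0$, Stokes' theorem gives
$$
\int X\,dU\wedge d\theta=\int d(XU)\wedge d\theta=0 .
$$
By \eqref{eq:jac}, $X\theta_s=0$ almost everywhere. So $\partial_s(X^2)=0$ almost everywhere, and $X\equiv0$. As $\chi$ was arbitrary, $\theta(\Omega)\subseteq\theta(\partial\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Proposition~\ref{prop:range} to $f$ and the comparison function that Lemma~\ref{lem:partner} provides for $g$. With $h_k^g=\lfloor\phi_k/\pi\rfloor$ and $D_k=h^f_k-h^g_k$ we have
\begin{equation}\label{eq:thetaD}
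|\theta(x,k)/\pi-D_k(x)|<1 .
\end{equation}
By the range property, the range of $\theta/\pi$ is contained in the union of the open intervals $(\min D_j-1,\max D_j+1)$, $j\in\{0,K\}$. This range is connected and meets both intervals, so they overlap. Their endpoints are integers, so their union has length at most $\osc D_0+\osc D_K+3$. By \eqref{eq:thetaD}, all values of $D_k$ lie in the closure of the union.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}: The upper bound}\label{sec:decay}

\subsection{Reformulation and method of proof}
Let $f\in\cF_{n,K}$ and $P=P_f$. We may assume that $f/P>0$.

We may also assume that the zeroes are simple. To see this, let $P_\varepsilon\to P$ be real-rooted of degree $d$ with simple zeroes, and put $f_\varepsilon=P_\varepsilon f/P$. By Rolle's theorem, for small $\varepsilon$ the function $f_\varepsilon^{(k)}$ has at most $m$ zeroes near an $m$-fold zero of $f^{(k)}$, and it has at least $n$ zeroes in total. Thus $f_\varepsilon\in\cF_{n,K}$ and $Z[f_\varepsilon^{(k)}]\to Z[f^{(k)}]$ for $k\le K$, and likewise for $P_\varepsilon$. The supremum defining $\Delta_k(f,P)$ is attained on an arc whose endpoints are not zeroes. So $\Delta_k(f,P)\le\liminf\Delta_k(f_\varepsilon,P_\varepsilon)$.

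Take $\theta$ from the proof of Theorem~\ref{thm:two} with $g=P$ and $h^f_0=h^P_0$. Put $\tau^*=K/d$ and, for $0\le\tau\le\tau^*$,
$$
u(x,\tau):=\theta(x,\tau d),\qquad\omega(\tau):=1+\max_{\T\times[0,\tau]}|u|.
$$
The function $\omega$ is non-decreasing. By the range property, the interval $u(\T\times[0,\tau])$ is the union of the ranges of $u(\cdot,0)$ and $u(\cdot,\tau)$. Since $|u(\cdot,0)|<\pi$ and $\Delta_k\le n$, we get from \eqref{eq:thetaD}
\begin{equation}\label{eq:osc}
\omega(\tau)\le5+\osc u(\cdot,\tau)\le Cd .
\end{equation}
Here and below $C$ and $c$ denote positive constants, which are absolute unless stated otherwise. By \eqref{eq:thetaD} it suffices to prove that
\begin{equation}\label{eq:goal}
\omega(\tau)\le C(1+de^{\tau-\tau^*}),\qquad0\le\tau\le\tau^* .
\end{equation}
In view of \eqref{eq:osc}, we may assume that $d$ and $\tau^*$ exceed any given absolute constant.

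The bound \eqref{eq:goal} is what one would get for a harmonic function of size $O(d)$ on the cylinder that is $O(1)$ at $\tau=0$ and has the same mean on all horizontal circles. We shall show that $u$ is close to a harmonic function with constant mean on every window
$$
W_L(\tau):=\T\times[\tau-L,\tau+L]
$$
far from both ends, and then sum the errors. Let $\cH_M$ be the real span of the functions
$$
1,\qquad e^{\pm ms}\cos mx,\qquad e^{\pm ms}\sin mx\qquad(1\le m\le M)
$$
of the variables $(x,s)$. Equivalently, $\cH_M$ consists of the functions $\Im\psi(x-is)$, where $\psi$ is a complex trigonometric polynomial of degree at most $M$.

\subsection{Equidistribution far from the ends}

\begin{lemma}\label{lem:Gamma}
For $k\ge1$ we have $P^{(k)}=\Im\Gamma_k$, where $\Gamma_{k+1}=\Gamma_k'$ and
$$
\Gamma_k(x)=\gamma_k\prod_{j=1}^d(e^{ix}-\zeta_{j,k}),\qquad\gamma_k\ne0,\qquad|\zeta_{j,k}|\le12e^{-k/(2d)} .
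$$
\end{lemma}

\begin{proof}
Write $\prod_{j=1}^{2d}(1-e^{ix_j}w)=\sum_mb_mw^m$, so that $P=\gamma\sum_mb_me^{i(d-m)x}$ with $|\gamma|=1$. Let $p(z)=\sum_{m\le d}b_mz^{d-m}$ and $\Gamma_k=2i\gamma\,\partial_x^k[p(e^{ix})]$. Since $P$ is real, $P^{(k)}=\Im\Gamma_k$ for $k\geq1$. We have to bound the zeroes of $(z\partial_z)^kp$.

For $|w|\le1/6$ we have
$$
\Bigl|\sum_{m>d}b_mw^m\Bigr|\le(4/6)^d<(5/6)^{2d}\le\Bigl|\sum_mb_mw^m\Bigr|,
$$
so the zeroes of $p$ lie in $|z|\le6$. By Szeg\H{o}'s composition theorem \cite{Sz}, if two polynomials $\sum\binom dm\alpha_mz^m$ and $\sum\binom dm\beta_mz^m$ of degree $d$ have their zeroes in $|z|\le R_1$ and $|z|\le R_2$, then the zeroes of $\sum\binom dm\alpha_m\beta_mz^m$ lie in $|z|\le R_1R_2$. It is therefore enough to show that the zeroes of $q_k=(z\partial_z)^k(z-1)^d$, which are real and non-negative, are smaller than $\xi_k=2(1-\frac1{2d})^k$.

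We use the barrier argument of \cite{MSS}. We prove the claim by induction, together with the inequality $g_k(\xi_k)\ge\xi_k/(2d)$, where $g_k=q_k/q_k'$. Both hold for $k=0$. To the right of the zeroes of $q_k$, the function $d\cdot g_k$ is the harmonic mean of the distances to these zeroes. Hence $g_k$ is concave there and, as $d\ge2$, smaller than the distance to the largest zero. Put $\alpha=\xi_k/(2d)\le g_k(\xi_k)$. Then $\xi_{k+1}=\xi_k-\alpha$ lies to the right of the zeroes of $q_k$, and so of those of $q_{k+1}=zq_k'$. By concavity,
$$
\alpha\le g_k(\xi_k)\le g_k(\xi_{k+1})+\alpha g_k'(\xi_{k+1}).
$$
Since $g_k'=1-g_kq_k''/q_k'$, this gives $q_k''/q_k'\le1/\alpha$ at $\xi_{k+1}$. At that point we obtain $zq_{k+1}'/q_{k+1}=1+zq_k''/q_k'\le1+\xi_{k+1}/\alpha=2d$, which completes the induction.
\end{proof}

For $k\ge10d$ we have $|\zeta_{j,k}|<1/10$ and
\begin{equation}\label{eq:v}
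\frac{\Gamma_k'}{\Gamma_k}=id(1+v_k),\qquad v_k(x)=\frac1d\sum_{j=1}^d\sum_{l\ge1}\zeta_{j,k}^le^{-ilx}.
\end{equation}
So $(\Gamma_k)$ is a comparison function on these levels. We normalize its phases $\phi^P_k$ by $\lfloor\phi^P_k/\pi\rfloor=h^P_k$. Integrating \eqref{eq:v} we obtain, for every arc $I$,
\begin{equation}\label{eq:equi}
\Bigl|\frac1nZ[P^{(k)}](I)-\frac{|I|}{2\pi}\Bigr|\le C\Bigl(e^{-k/(2d)}+\frac1d\Bigr).
\end{equation}

\begin{lemma}\label{lem:flat}
For every $\eta>0$ there is an integer $A$ such that $\omega(\tau^*-A)\le\eta d$ whenever $d\ge A$ and $\tau^*\ge2A$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each $A=1,2,\ldots$. Put $k=K-Ad$. Along this sequence $d$, $k/d$ and $(K-k)/d$ tend to infinity, and $\liminf\Delta_k(f,P)/d>0$ by \eqref{eq:osc} and \eqref{eq:thetaD}. We may assume that $\frac1nZ[f^{(k)}]$ has a weak limit $\sigma$.

Fix an integer $L\ge10$ and let $g=f^{(k-Ld)}$. Along a subsequence $\frac1nZ[g]$ converges. Both $g$ and $P_g$ satisfy condition (a) of Theorem~\ref{thm:main}. So $\sigma$ is also the limit of $\frac1nZ[P_g^{(Ld)}]$ along this subsequence. Applying \eqref{eq:equi} to $P_g$ and letting $L\to\infty$, we see that $\sigma$ is the uniform distribution. By \eqref{eq:equi}, $\frac1nZ[P^{(k)}]$ has the same limit. Weak convergence to the uniform distribution is uniform over arcs. Hence $\Delta_k(f,P)=o(d)$, a contradiction.
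\end{proof}

\subsection{Harmonic approximation}
By perturbing $\Gamma_k$ we now show that the range property of $u$ nearly survives the subtraction of a harmonic function.

\begin{lemma}\label{lem:barrier}
For integers $L,M\ge1$ there is $C=C(L,M)$ with the following property. Let $d\ge C$, let $\tau\in[C,\tau^*-L]$ be an integer, and let $H\in\cH_M$ satisfy $b:=\sup_{W_L(\tau)}|H|\le d/C$. Then there is a function $\tilde\theta$ on $W_L(\tau)$ with the range property such that
$$
\sup_{W_L(\tau)}|u-H-\tilde\theta|\le C\bigl(1+b\,(b/d+e^{-\tau/2})\bigr).
$$
\end{lemma}

\begin{proof}
Implied constants in this proof depend on $L$ and $M$. Write $H(x,s)=d\,\Im\psi(x-i(s-\tau+L))$, where $\deg\psi\le M$ and $\varepsilon:=\|\psi\|=O(b/d)$. Let $k_1=(\tau-L)d$ and $0\le j\le2Ld$. We use the submultiplicative norms $\|g\|_\rho=\sum_m|\hat g(m)|e^{\rho|m|}$ and the radii $\rho_j=6L-2j/d\ge2L$. By Lemma~\ref{lem:Gamma} and \eqref{eq:v}, the function $v=v_{k_1+j}$ satisfies $\|v\|_{6L}+\|v'\|_{6L}=O(e^{-\tau/2})$. We take $C$ so large that this sum is at most $1/4$.

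Define $\psi_0=\psi$ and
\begin{equation}\label{eq:psi}
w_j=-i\psi_j',\qquad\psi_{j+1}=\psi_j+\frac1d\log\Bigl(1+\frac{w_j}{1+v}\Bigr).
\end{equation}
This makes sense as long as $\|w_j\|_{\rho_j}\le1/4$, and then
$$
w_{j+1}=w_j-\frac id\cdot\frac{w_j'-v'w_j/(1+v)}{1+v+w_j}.
$$
Using $1+2|m|/d\le e^{2|m|/d}$, we get
$$
\|w_{j+1}\|_{\rho_{j+1}}\le\|w_j\|_{\rho_{j+1}}+\frac2d\|w_j'\|_{\rho_{j+1}}+\frac1d\|w_j\|_{\rho_j}\le\Bigl(1+\frac1d\Bigr)\|w_j\|_{\rho_j}.
$$
By induction $\|w_j\|_{\rho_j}\le e^{2L}\|w_0\|_{6L}=O(\varepsilon)$ for all $j\le2Ld$, and this is at most $1/4$ if $C$ is large.

The function $G_{k_1+j}:=\Gamma_{k_1+j}e^{d\psi_j}$ has logarithmic derivative $id(1+v+w_j)$. By \eqref{eq:psi}, these functions form a comparison function with phases $\phi_{k_1+j}=\phi^P_{k_1+j}+d\,\Im\psi_j$. To estimate the phases, rewrite \eqref{eq:psi} as
$$
\psi_{j+1}=\Bigl(1-\frac id\partial_x\Bigr)\psi_j+\frac1dE_j,\qquad\|E_j\|_{2L}=O\bigl(\varepsilon(\varepsilon+e^{-\tau/2})\bigr).
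$$
For $l\le2Ld$ the operator $(1-\frac id\partial_x)^l$ multiplies $e^{imx}$ by $(1+m/d)^l$. This factor has modulus at most $e^{2L|m|}$, and for $|m|\le M$ it equals $e^{ml/d}+O(1/d)$. Summing the errors gives
$$
\sup_x|\psi_j(x)-\psi(x-ij/d)|=O\bigl(\varepsilon(\varepsilon+e^{-\tau/2}+1/d)\bigr).
$$
Thus $\phi_k(x)=\phi^P_k(x)+H(x,k/d)$ up to an error of the size allowed in the lemma. Let $\tilde\theta$ be the function given by Proposition~\ref{prop:range} for $f$ and $(G_k)$, with the second variable rescaled by $d$. At the levels $s=k/d$ the claim follows from \eqref{eq:theta} and \eqref{eq:thetaD}. Between consecutive levels each of $u$, $H$ and $\tilde\theta$ varies by $O(1)$.
\end{proof}

The next lemma uses the half-relaxed limits of Barles and Perthame \cite{BaP}. Their continuity comes from a planar crossing argument of the kind used by Serrin \cite{Se}.

\begin{lemma}\label{lem:compact}
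Let $u_j$ be continuous functions on $W_L(0)$ with $|u_j|\le1$. Suppose that for every $H\in\bigcup_M\cH_M$ there are functions $\theta_j$ with the range property such that $\sup|u_j-H-\theta_j|\to0$. Then a subsequence of $(u_j)$ converges locally uniformly in the interior to a harmonic function that has the same mean on all circles $\T\times\{s\}$.
\end{lemma}

\begin{proof}
Let $H$ be harmonic near a small closed disc in the interior. By Runge's theorem in the variable $e^{i(x-is)}$, it is a uniform limit on this disc of elements of $\bigcup_M\cH_M$. Hence, for arbitrary non-empty open subsets $\Omega_j$ of the disc and either choice of sign,
\begin{equation}\label{eq:approxmax}
\sup_{\Omega_j}\pm(u_j-H)\le\max_{\partial\Omega_j}\pm(u_j-H)+o(1).
\end{equation}
Pass to a subsequence along which $\sup_Bu_j$ and $\inf_Bu_j$ converge for all $B$ in a countable base of open discs. Define
$$
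u^*(p)=\inf_{B\ni p}\lim_j\sup_Bu_j,\qquad u_*(p)=\sup_{B\ni p}\lim_j\inf_Bu_j .
$$
These functions do not change on passing to further subsequences. The function $u^*$ is upper semicontinuous. We have $\limsup u_j(p_j)\le u^*(p)$ whenever $p_j\to p$, and $u_j(p_j)\to u^*(p)$ for some such sequence. Symmetric statements hold for $u_*$. By \eqref{eq:approxmax}, $u^*$ is subharmonic and $u_*$ is superharmonic.

Suppose that $a:=u_*(p)<b:=u^*(p)$, and fix $\varepsilon>0$. Choose dilated Euclidean coordinates $(\xi,\eta)$ centred at $p$ such that $u_j\ge a-\varepsilon$ on $\overline{B_3}$ for large $j$. Here $B_R$ is the disc of radius $R$ about $p$ in these coordinates. Take $p_j\to p$ with $u_j(p_j)\to b$. By \eqref{eq:approxmax} with $H=0$, for large $j$ the closure of the component of $\{u_j>b-\varepsilon\}\cap B_1$ containing $p_j$ meets $\partial B_1$. After passing to a subsequence and rotating the coordinates, we find in this component a path $\gamma_j$ whose endpoints tend to $(0,0)$ and $(1,0)$.

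The path separates the top of the rectangle $Q=(\frac14,\frac34)\times(-2,2)$ from its bottom. Let $\Omega_j$ be the component of $Q\setminus\gamma_j$ containing $Q^+=Q\cap\{\eta>1\}$. The harmonic function
$$
w(\xi,\eta)=\sin\bigl(2\pi(\xi-\tfrac14)\bigr)\,\frac{\sinh(2\pi(2-\eta))}{\sinh8\pi}
$$
takes values in $[0,1]$ on $\overline Q$ and vanishes on its top and vertical sides. So $u_j\ge a-\varepsilon+(b-a)w$ on $\partial\Omega_j$. By \eqref{eq:approxmax}, $u_*\ge a-\varepsilon+(b-a)w$ on $Q^+$. Averaging the superharmonic function $u_*$ over $B_3$ gives
$$
a\ge a-\varepsilon+\frac{b-a}{9\pi}\int_{Q^+}w,
$$
which is false for small $\varepsilon$. Therefore $u^*=u_*=:V$ is harmonic, and $u_j\to V$ locally uniformly.

On a smaller closed cylinder, $V$ is the sum of a linear function $\beta s$ and a uniform limit of elements of $\bigcup_M\cH_M$. By hypothesis, $\beta s$ is then a uniform limit of functions with the range property on that cylinder. This forces $\beta=0$.
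\end{proof}

Define
$$
r_{M,L}(\tau):=\min_{H\in\cH_M}\sup_{W_L(\tau)}|u-H|.
$$
The following improvement of flatness is proved by a compactness argument familiar from elliptic regularity theory; compare \cite{Sa}.

\begin{lemma}\label{lem:improve}
There is an absolute constant $C_0$ such that for every integer $L\ge3$ there is $A=A(L)\ge L$ with the following property. If $d\ge A$, $\tau\in[A,\tau^*-A]$ is an integer and $M\in\{0,1\}$, then
$$
r_{M,1}(\tau)\le C_0e^{-(M+1)L}r_{M,L}(\tau)+A\,E(\tau),
$$
where $E(\tau):=1+\omega(\tau+L)\bigl(\omega(\tau+L)/d+e^{-\tau/2}\bigr)$.
\end{lemma}

\begin{proof}
Let $V$ be harmonic on $\T\times(-L,L)$, with $|V|\le1$ and constant mean. For $|s|\le1$ the $m$-th Fourier coefficient of $V(\cdot,s)$ has modulus at most $2e^{-|m|(L-1)}$. So we can choose $C_0$ such that every such $V$ is within $\frac12C_0e^{-(M+1)L}$ of $\cH_M$ on $W_1(0)$.

Suppose that for some $L$ and $M$ there is a counterexample for each $A=j\geq L$. Let $s_j=r_{M,L}(\tau)$, attained at $H_j$. Then
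$$
jE(\tau)<r_{M,1}(\tau)\le s_j\le\omega(\tau+L),\qquad\sup_{W_L(\tau)}|H_j|\le2\omega(\tau+L),
$$
and $\omega(\tau+L)=o(d)$ by Lemma~\ref{lem:flat}. Translate the window to $W_L(0)$. For each fixed $H\in\bigcup_{M'}\cH_{M'}$, Lemma~\ref{lem:barrier} shows that $u-H_j-s_jH$ is within $O(E(\tau))=o(s_j)$ of a function with the range property. Hence Lemma~\ref{lem:compact} applies to $(u-H_j)/s_j$. Along a subsequence we get $r_{M,1}(\tau)/s_j\le\frac12C_0e^{-(M+1)L}+o(1)$, a contradiction.
\end{proof}

\subsection{Completing the proof of \eqref{eq:upper}}
We first prove exponential decay with some rate. This makes the errors $E(\tau)$ summable, and the sharp rate is then read off from the first Fourier mode.

\medskip\noindent
\textit{A first exponential bound.}
Use Lemma~\ref{lem:improve} with $M=0$ and with $L$ so large that $2C_0e^{-L}\le\frac14$. We have $r_{0,L}(\tau)\le\omega(\tau+L)$ and, by \eqref{eq:osc}, $\omega(\tau)\le5+2r_{0,1}(\tau)$. By Lemma~\ref{lem:flat} there is an absolute integer $A_1\ge A$ such that $2A(\omega(\tau+L)/d+e^{-\tau/2})\le\frac14$ for $d\ge A_1$ and $\tau\in[A_1,\tau^*-A_1]$. For integers $\tau$ in this range we obtain
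$$
\omega(\tau)\le C+\tfrac12\,\omega(\tau+L).
$$
Iterating, and using $\omega\le Cd$ and the monotonicity of $\omega$, we find an absolute $c\in(0,\frac12]$ such that $\omega(\tau)\le C(1+de^{-c(\tau^*-\tau)})$ on $[0,\tau^*]$. We keep this $c$ fixed. For every $L$ it follows that
\begin{equation}\label{eq:E}
E(\tau)\le C_L\bigl(1+\kappa(\tau)\,\omega(\tau+L)\bigr),\qquad\kappa(\tau):=e^{-c\tau}+e^{-c(\tau^*-\tau)},
\end{equation}
where $C_L$ denotes constants depending only on $L$.

\medskip\noindent
\textit{The higher modes.}
For integers $1\le\tau\le\tau^*-1$ let $r(\tau)=r_{1,1}(\tau)$, attained at
$$
H_\tau(x,s)=\beta_\tau+\Re\bigl((a_\tau e^{s-\tau}+b_\tau e^{\tau-s})e^{ix}\bigr).
$$
We have $|H_{\tau+1}-H_\tau|\le r(\tau)+r(\tau+1)$ on $\T\times[\tau,\tau+1]$. Since all norms on $\cH_1$ are equivalent, $|a_\tau|+|b_\tau|\le C\omega(\tau+1)$ and
\begin{equation}\label{eq:ab}
|\beta_{\tau+1}-\beta_\tau|+|a_\tau-e^{-1}a_{\tau+1}|+|b_{\tau+1}-e^{-1}b_\tau|\le C\bigl(r(\tau)+r(\tau+1)\bigr).
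\end{equation}
In particular $|H_{\tau+1}-H_\tau|\le Ce^{|s-\tau|}(r(\tau)+r(\tau+1))$ for all $s$. By telescoping,
$$
r_{1,L}(\tau)\le\sup_{W_L(\tau)}|u-H_\tau|\le C\sum_{|j|<L}e^{L-|j|}r(\tau+j).
$$
Lemma~\ref{lem:improve} with $M=1$ and \eqref{eq:E} now give, for integers $\tau\in[A(L),\tau^*-A(L)]$,
\begin{equation}\label{eq:rrec}
r(\tau)\le C_1e^{-L}\sum_{|j|<L}e^{-|j|}r(\tau+j)+C_L\bigl(1+\kappa(\tau)\,\omega(\tau+L)\bigr),
\end{equation}
with an absolute $C_1$. Fix $L$ such that $C_1e^{-L}\sum_{|j|<L}e^{|j|/2}\le\frac12$.

Let $B$ be a large integer, to be chosen last, and assume $\tau^*\ge2B+1$. The constants $C$ below do not depend on $B$. Put
$$
\Lambda(\tau)=1+de^{\max(\tau,B)-\tau^*},\qquad Y=\max_{[0,\tau^*]}\frac\omega\Lambda,\qquad g(\tau)=1+Y\kappa(\tau)\Lambda(\tau),
$$
and let $X$ be the maximum of $r/g$ over the integers in $[1,\tau^*-1]$. Since $g(\tau+j)\le e^{3|j|/2}g(\tau)$, inequality \eqref{eq:rrec} gives $r/g\le X/2+C$ in its range of validity. Outside this range $\kappa\ge e^{-cA(L)}$, so that $r(\tau)\le\omega(\tau+1)\le eY\Lambda(\tau)\le Cg(\tau)$. Hence $X\le C$, that is,
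\begin{equation}\label{eq:r}
r(\tau)\le C\bigl(1+Y\kappa(\tau)\Lambda(\tau)\bigr).
\end{equation}

\noindent
\textit{The first mode.}
By \eqref{eq:osc}, $\omega(\tau)\le5+2(|a_\tau|+|b_\tau|+r(\tau))$. For $1\le J<\tau$, inequality \eqref{eq:ab} and the monotonicity of $\omega$ give
$$
|b_\tau|\le Ce^{-J}\omega(\tau)+C\sum_{j=0}^Jr(\tau-j).
$$
Fix an absolute $J$ for which the first term is at most $\omega(\tau)/4$, and take $B>J$. Let $\tau'=\lfloor\tau^*\rfloor-B$. For integers $\tau\in[B,\tau']$ we bound $a_\tau$ by iterating \eqref{eq:ab} up to $\tau'$, where $|a_{\tau'}|\le Cd$. The result is
$$
\omega(\tau)\le C\Bigl(1+de^{\tau-\tau'}+\sum_{s=\tau}^{\tau'}e^{\tau-s}r(s)+\sum_{j=0}^Jr(\tau-j)\Bigr).
$$
Now insert \eqref{eq:r}. We have $e^{\tau-s}\Lambda(s)\le\Lambda(\tau)$ for $s\ge\tau$, and $\Lambda(\tau-j)\le\Lambda(\tau)$. Moreover $\sum_{s=B-J}^{\tau'}\kappa(s)\le Ce^{-cB}$. Therefore
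$$
\omega(\tau)\le C\bigl(e^B+Ye^{-cB}\bigr)\Lambda(\tau).
$$
After increasing $C$, this extends to all real $\tau\le\tau'$ by monotonicity, and to $\tau>\tau'$ because $\omega\le Cd$. Thus $Y\le C(e^B+Ye^{-cB})$. Choosing $B$ with $Ce^{-cB}\le\frac12$ bounds $Y$ by an absolute constant. This proves \eqref{eq:goal}, and with it \eqref{eq:upper}.\qed

\section{Repeated integration and optimality}\label{sec:examples}

\subsection{A family of examples}
The examples are iterated Alexander transforms of $d$-valent starlike functions. Let $V$ be holomorphic near the closed unit disc, with $V(0)=1$ and $\Re V>0$. Define $g_K,g_{K-1},\ldots,g_0$ by
$$
g_K(z)=z^d\exp\Bigl(d\int_0^z\frac{V(w)-1}w\,dw\Bigr),\qquad izg_k'=g_{k+1},\qquad g_k(0)=0 .
$$
Each $g_k$ has a zero of order $d$ at the origin. Put $G_k(x)=g_k(e^{ix})$ and $f=\Im G_0$. Note that $G_k'=G_{k+1}$.

The map $G_K$ has winding number $d$, and its argument has derivative $d\,\Re V>0$. So for every real $\alpha$ the function $\Im(e^{i\alpha}G_K)$ has $n$ simple zeroes. The function $\Im(e^{i\alpha}G_0)$ is non-zero and orthogonal to all trigonometric polynomials of degree less than $d$. By the Sturm--Hurwitz theorem it has at least $n$ sign changes. Hence it lies in $\cF_{n,K}$ and has simple zeroes. As in the proof of Lemma~\ref{lem:partner}, it follows that $(G_k)$ is a comparison function.

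By the argument principle, $g_k$ has no zeroes in the closed disc except the origin. Thus $V_k:=zg_k'/(d\cdot g_k)$ is holomorphic there. It satisfies $V_K=V$, $\phi_k'(x)=d\,\Re V_k(e^{ix})$ and
\begin{equation}\label{eq:Vrec}
V_{k+1}=V_k+\frac1d\,\frac{zV_k'}{V_k}.
\end{equation}
Write $V_k=1+2\sum_{l\ge1}m_{l,k}z^l$. Then $m_{l,k}=\frac1{\pi n}\int_\T e^{-ilx}\phi_k'(x)\,dx$, so $|m_{l,k}|\le1$. Since $h_k^f=\lfloor\phi_k/\pi\rfloor$, integration by parts gives
\begin{equation}\label{eq:moments}
\Bigl|\int e^{-ilx}Z[f^{(k)}](dx)-n\,m_{l,k}\Bigr|\le\pi l .
\end{equation}

For comparison, let $P$ be any real-rooted trigonometric polynomial of degree $d$ and put
$$
\tilde V_k(z)=\frac1n\int\frac{e^{ix}+z}{e^{ix}-z}\,Z[P^{(k)}](dx)=1+2\sum_{l\ge1}\tilde m_{l,k}z^l .
$$
Here $n\,\tilde m_{l,k}=\int e^{-ilx}Z[P^{(k)}](dx)$. In the upper half-plane $P^{(k+1)}(w)/P^{(k)}(w)=-id\,\tilde V_k(e^{iw})$, and therefore
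\begin{equation}\label{eq:Vtrec}
\tilde V_{k+1}=\tilde V_k-\frac1d\,\frac{z\tilde V_k'}{\tilde V_k}.
\end{equation}
The recursions \eqref{eq:Vrec} and \eqref{eq:Vtrec} differ only in a sign.

\subsection{The lower bound and the reversed flow}

\begin{proof}[Proof of \eqref{eq:lower}]
Take $V(z)=1+z/2$ and $P=P_f$. The two recursions give
$$
m_{1,k}=\tfrac14(1+1/d)^{k-K},\qquad\tilde m_{1,k}=(1-1/d)^k\,\tilde m_{1,0}.
$$
Integration by parts, followed by \eqref{eq:moments} at the levels $0$ and $k$, yields
$$
\pi\Delta_k(f,P)\ge\Bigl|\int e^{-ix}\bigl(Z[f^{(k)}]-Z[P^{(k)}]\bigr)(dx)\Bigr|
\ge\frac n4\Bigl(1+\frac1d\Bigr)^{k-K}\Bigl(1-\Bigl(\frac{d-1}{d+1}\Bigr)^k\Bigr)-2\pi .
$$
It remains to use $1+1/d\le e^{2/n}$ and $(d-1)/(d+1)\le e^{-4/n}$. This completes the proof of Theorem~\ref{thm:sharp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:back}]
Let $K=[Tn]$ and let $f_n$ be the function constructed above from
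$$
V(z)=\int\frac{e^{ix}+(1-1/n)z}{e^{ix}-(1-1/n)z}\,\sigma(dx).
$$
Choose real-rooted $P=P_n$ of degree $d$ with $\frac1nZ[P_n]\to\sigma$, and fix $l$. For a power series $F$ with $F(0)=1$, the coefficients of $z,\ldots,z^l$ in $zF'/F$ are polynomials in the corresponding coefficients of $F$. Consider the vectors
$$
y_j=(m_{1,K-j},\ldots,m_{l,K-j}),\qquad\tilde y_j=(\tilde m_{1,j},\ldots,\tilde m_{l,j}).
$$
By \eqref{eq:Vrec} and \eqref{eq:Vtrec} there is a polynomial map $\Phi:\C^l\to\C^l$, independent of $n$, such that
$$
y_{j+1}=y_j-\frac1d\Phi(y_{j+1}),\qquad\tilde y_{j+1}=\tilde y_j-\frac1d\Phi(\tilde y_j).
$$
All these vectors lie in the closed unit polydisc. Hence
$$
|y_{j+1}-\tilde y_{j+1}|\le(1+C_l/d)\,|y_j-\tilde y_j|+C_l/d^2
$$
with a constant $C_l$ depending only on $l$. Since $y_0-\tilde y_0\to0$ and $K=O(d)$, we get $\max_{j\le K}|y_j-\tilde y_j|\to0$. By \eqref{eq:moments}, the Fourier coefficients of $\frac1nZ[f_n^{([tn])}]$ and $\frac1nZ[P_n^{(K-[tn])}]$ have the same limits. By Theorem~A, these are the Fourier coefficients of $\sigma\boxtimes\Pi_{T-t}$.
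\end{proof}

\begin{thebibliography}{99}

\bibitem{AFU} O.~Arizmendi, K.~Fujie and Y.~Ueda, \emph{New combinatorial identity for the set of partitions and limit theorems in finite free probability theory}, Int. Math. Res. Not. (2024).

\bibitem{AGP} O.~Arizmendi, J.~Garza-Vargas and D.~Perales, \emph{Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions}, Trans. Amer. Math. Soc. 376 (2023), 4383--4420.

\bibitem{BaP} G.~Barles and B.~Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{BV} H.~Bercovici and D.~Voiculescu, \emph{L\'evy--Hin\v{c}in type theorems for multiplicative and additive free convolution}, Pacific J. Math. 153 (1992), 217--248.

\bibitem{BeP} C.~Bertucci and V.~Pesce, \emph{Improved well-posedness for the limit flow of differentiation of roots of polynomials}, arXiv:2602.06826.

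\bibitem{Bo} B.~Bojanov, \emph{Markov interlacing property for perfect splines}, J. Approx. Theory 100 (1999).

\bibitem{CJ} A.~Campbell and J.~Jalowy, \emph{P\'olya--Schur problems and free probability}, arXiv:2605.31356.

\bibitem{COR} A.~Campbell, S.~O'Rourke and D.~Renfrew, \emph{Universality for roots of derivatives of entire functions via finite free probability}, arXiv:2410.06403.

\bibitem{CLR} D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, arXiv:2001.11871.

\bibitem{Fo} S.~Foucart, \emph{Interlacing property for B-splines}, J. Approx. Theory 135 (2005).

\bibitem{GR} A.~W.~Goodman and M.~S.~Robertson, \emph{A class of multivalent functions}, Trans. Amer. Math. Soc. 70 (1951), 127--136.

\bibitem{HK} J.~Hoskins and Z.~Kabluchko, \emph{Dynamics of zeroes under repeated differentiation}, arXiv:2010.14320.

\bibitem{JKM} J.~Jalowy, Z.~Kabluchko and A.~Marynych, \emph{Zeros and exponential profiles of polynomials I: Limit distributions, finite free convolutions and repeated differentiation}, arXiv:2504.11593.

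\bibitem{K} Z.~Kabluchko, \emph{Repeated differentiation and free unitary Poisson process}, arXiv:2112.14729.

\bibitem{KT} A.~Kiselev and C.~Tan, \emph{The flow of polynomial roots under differentiation}, arXiv:2012.09080.

\bibitem{MSS} A.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields 182 (2022), 807--848.

\bibitem{PW} G.~P\'olya and N.~Wiener, \emph{On the oscillation of the derivatives of a periodic function}, Trans. Amer. Math. Soc. 52 (1942), 249--256.

\bibitem{Sa} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Se} J.~Serrin, \emph{On the Harnack inequality for linear elliptic equations}, J. Analyse Math. 4 (1955/56), 292--308.

\bibitem{SS} B.~Shapiro and M.~Shapiro, \emph{A few riddles behind Rolle's theorem}, arXiv:math/0302215.

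\bibitem{St} S.~Steinerberger, \emph{A nonlocal transport equation describing roots of polynomials under differentiation}, Proc. Amer. Math. Soc. 147 (2019), 4733--4744.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Bemerkungen zu einem Satz von J.~H.~Grace \"uber die Wurzeln algebraischer Gleichungen}, Math. Z. 13 (1922), 28--55.

\end{thebibliography}

\end{document}
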